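\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\title[Restricted weak-type extrapolation via geometric means]{Restricted weak-type extrapolation\\ via geometric means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 46E30}
\keywords{Extrapolation, Lorentz spaces, restricted weak-type, Sawyer-type inequalities, geometric maximal operator}

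\begin{document}

\begin{abstract}
We give a short proof of the multi-variable mixed and restricted weak-type extrapolation theorem of Roure-Perdices, for its full range of exponents and weights. The hypothesis is applied only once, to weights that are built independently for each variable. The two Sawyer-type estimates behind the construction are proved here from textbook facts, by means of the geometric maximal operator. The argument also shows that a weak-type $(1,\dots,1,\frac1m)$ estimate with $A_1$ weights extrapolates to all weights in $A_q^{\cR}$.
\end{abstract}

\maketitle

\section{Introduction}

Rubio de Francia's extrapolation theorem \cite{RdF} says that an operator which is bounded on $L^p(v)$ for one exponent $1\le p<\infty$ and all $v\in A_p$ is bounded on $L^q(w)$ for all $1<q<\infty$ and all $w\in A_q$. Versions for operators of several variables, with a Muckenhoupt weight for each variable, were given by Grafakos and Martell \cite{GM} and by Duoandikoetxea \cite{D}. These theorems do not reach the exponent one.

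Carro, Grafakos, and Soria \cite{CGS} found that this endpoint can be reached from a restricted weak-type estimate for the weights $(Mh)^{1-p}u$, with $u\in A_1$. Extrapolation towards larger exponents was then obtained by Carro and Soria \cite{CS} and by Baena-Miret and Carro \cite{BC}. Roure-Perdices \cite{RP} carried the theory to several variables. His main result, \cite[Theorem 6.1]{RP}, implies that an estimate
\[
T:\prod_{i\le \ell}L^{p_i,1}(v_i)\times\prod_{i>\ell}L^{p_i}(v_i)\longrightarrow L^{p,\infty}(v_1^{p/p_1}\cdots v_m^{p/p_m}),
\]
valid for all $v_i\in\widehat A_{p_i,\infty}$, $i\le\ell$, and all $v_i\in A_{p_i}$, $i>\ell$, yields
\[
T:\prod_{i\le \ell}L^{q_i,\min\{1,q_i/p_i\}}(w_i)\times\prod_{i>\ell}L^{q_i,\min\{p_i,q_i\}}(w_i)\longrightarrow L^{q,\infty}(W).
\]
Here $\frac1p=\sum_i\frac1{p_i}$, $\frac1q=\sum_i\frac1{q_i}$, and $W=w_1^{q/q_1}\cdots w_m^{q/q_m}$. One may take any $q_i\ge1$ and $w_i\in\widehat A_{q_i,\infty}$ for $i\le \ell$, and any $q_i>1$ and $w_i\in A_{q_i}$ for $i>\ell$. The classes are defined in Section~\ref{s2}, and the complete statement is Theorem~\ref{main} below. Extrapolation of this kind was applied to bi-linear multipliers by Carro and Ombrosi \cite{CO}. An endpoint theorem under joint conditions on the weights is due to Li, Luque, and Ombrosi \cite{LLO}.

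The proof in \cite{RP} changes one exponent at a time, using four off-diagonal extrapolation theorems. These rest on an interpolation theorem for weights, on the Sawyer-type inequalities of P\'erez and Roure-Perdices \cite{PR}, and on a dual inequality \cite[Theorem 4.1]{RP} whose proof depends on the factorization of the weight. Our purpose is to give a short proof that assumes none of these results. It comes from two observations.

The first removes the iteration. Normalize a level set $E$ of the function to be estimated so that $W(E)=1$. Since $\prod_i(w_i/W)^{1/q_i}=1$, it is enough to find, for each $i$, an admissible weight $v_i$ that keeps the norm of $f_i$ under control and satisfies
\begin{equation}\label{goal}
(v_i/W)^{1/p_i}\gtrsim (w_i/W)^{1/q_i}\quad\text{on most of }E.
\end{equation}
These $m$ problems are independent, because each involves only $f_i$, $w_i$, $W$, and $E$.

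The second concerns the estimates needed for \eqref{goal}. On a cube, the average of an $A_\infty$ weight is comparable to its geometric mean, and geometric means are multiplicative. Products and quotients of averages can therefore be dominated by a single geometric maximal function. This gives both the Sawyer-type inequality (Theorem~\ref{sawyer}) and a dual estimate (Theorem~\ref{dual}) in a few lines, without dyadic grids, a Calder\'on-Zygmund decomposition, or a factorization. The dual estimate holds for every weight in $A_q^{\cR}$, which leads to the stronger conclusion in Corollary~\ref{endpoint}.

Several ingredients are borrowed. That Sawyer-type inequalities govern this problem is the idea of \cite{RP}. The formulas for the new weights in Section~\ref{s5} have the same form as those in \cite{BC,CGS,CS,D,RP}. Theorem~\ref{sawyer} is \cite[Theorem 2]{PR}, and for $q=1$ it goes back to Cruz-Uribe, Martell, and P\'erez \cite{CMP}. Our proof keeps their plan of discarding a level set and using a strong-type bound elsewhere. The Fefferman-Stein inequality is combined with a Sawyer-type inequality already in \cite[Section 4]{RP}; what we add is the pointwise bound \eqref{pointwise}. Finally, testing a weak norm on a major subset is a standard device (see, e.g., \cite{NSS}).

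\section{Preliminaries}\label{s2}

\subsection{Notation and conventions}

We work in $\R^n$, with cubes $Q$ whose sides are parallel to the axes. Sets and functions are measurable, infima over cubes are essential infima, and \emph{increasing} means non-decreasing. A weight is a locally integrable function that is positive a.e. We write
\[
w(F)=\int_Fw,\qquad \av{\phi}_F=\frac1{|F|}\int_F\phi,\qquad \av{\phi}_{0,Q}=\exp\av{\log\phi}_Q .
\]
The geometric mean $\av\phi_{0,Q}$ will be used only when $\phi>0$ and $\log\phi\in L^1_{loc}$. It satisfies $\av{\phi^a\psi^b}_{0,Q}=\av\phi_{0,Q}^a\av\psi_{0,Q}^b$ for all real $a,b$, and $\av\phi_{0,Q}\le\av\phi_Q$ by Jensen's inequality. We need three maximal operators:
\[
Mf(x)=\sup_{Q\ni x}\av{|f|}_Q,\quad M_wf(x)=\sup_{Q\ni x}\frac1{w(Q)}\int_Q|f|w,\quad M_0\phi(x)=\sup_{Q\ni x}\av\phi_{0,Q}.
\]

In each statement, $K$ denotes an upper bound for the constants of the given weights in their respective classes. The constants implicit in $\lesssim$ depend only on $n$, $m$, the exponents, and $K$.

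\subsection{Lorentz spaces and weights}

For $0<p,r<\infty$, let
\[
\|f\|_{L^{p,r}(w)}^r=p\int_0^\infty \big(z\,w(\{|f|>z\})^{1/p}\big)^r\,\frac{dz}z,\quad
\|f\|_{L^{p,\infty}(w)}=\sup_{z>0}z\,w(\{|f|>z\})^{1/p}.
\]
Then $L^{p,p}(w)=L^p(w)$, the spaces $L^{p,r}(w)$ grow with $r$, and for $1<p<\infty$ we have H\"older's inequality $\int|fg|w\le\|f\|_{L^{p,\infty}(w)}\|g\|_{L^{p',1}(w)}$.

The classes $A_1$, $A_p$ ($1<p<\infty$), $A_\infty$, and $A_p^{\cR}$ ($1\le p<\infty$) are defined by the finiteness of
\begin{align*}
[w]_{A_1}&=\sup_Q\frac{\av w_Q}{\inf_Qw},& [w]_{A_p}&=\sup_Q\av w_Q\av{w^{1-p'}}_Q^{p-1},\\
[w]_{A_\infty}&=\sup_Q\frac{\av w_Q}{\av w_{0,Q}},& \|w\|_{A_p^{\cR}}&=\sup_Q\sup_{F\subseteq Q}\frac{|F|}{|Q|}\Big(\frac{w(Q)}{w(F)}\Big)^{1/p}.
\end{align*}
By H\"older's inequality, $\|w\|_{A_p^{\cR}}\le[w]_{A_p}^{1/p}$, and
\begin{equation}\label{convex}
\Big[\prod_jw_j^{\theta_j}\Big]_{A}\le\prod_j[w_j]_A^{\theta_j}\qquad\text{if }A\in\{A_1,A_\infty\},\ \theta_j\ge0,\ \sum_j\theta_j=1.
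\end{equation}

Let $1\le p<\infty$, and let $N\ge1$ be an integer. As in \cite{RP}, a weight $w$ belongs to $\widehat A_{p,N}$ if
\begin{equation}\label{factor}
w=H^{1-p}u,\qquad H=\prod_{j=1}^N(Mh_j)^{\theta_j},
\end{equation}
with $u\in A_1$, $h_j\in L^1_{loc}$, $\theta_j>0$, and $\sum_j\theta_j=1$. Its constant $\|w\|_{\widehat A_{p,N}}\geq 1$ is the infimum of $[u]_{A_1}^{1/p}$ over these representations. Splitting one factor into two shows that $\widehat A_{p,N}\subseteq\widehat A_{p,N+1}$, with no increase of the constant. We set
\[
\widehat A_{p,\infty}=\bigcup_{N\ge1}\widehat A_{p,N},\qquad \|w\|_{\widehat A_{p,\infty}}=\inf_{N\ge1}N\|w\|_{\widehat A_{p,N}}.
\]
For $p=1$ all these classes equal $A_1$, which we also denote by $\widehat A_{1,0}$. All the weight constants above are unchanged when $w$ is multiplied by a positive number.

\subsection{Classical results}

We take the following facts for granted; see \cite[Chapters 2 and 7]{G}, and \cite{FS} for (F3).

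\begin{itemize}
\item[(F1)] If $[w]_{A_\infty}\le K$, there are $\delta,C>0$, depending only on $n$ and $K$, such that
\[
\av{w^{1+\delta}}_Q\le C\av w_Q^{1+\delta},\qquad [w]_{A_{1+1/\delta}}\le C,\qquad w(\{M_wf>z\})\le\frac Cz\int|f|w
\]
for all $Q$, $f$, and $z>0$. If $\|w\|_{A_p^{\cR}}\le K$, then $[w]_{A_\infty}\lesssim1$.
\item[(F2)] (Muckenhoupt) If $1<p<\infty$ and $w\in A_p$, then $\|Mf\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$.
\item[(F3)] (Fefferman-Stein) For all $f$ and all $\psi\ge0$, $\int(Mf)^2\psi\le C_n\int|f|^2M\psi$.
\item[(F4)] (Jones) If $1<p<\infty$ and $w\in A_p$, then $w=H^{1-p}u$ with $[H]_{A_1},[u]_{A_1}\lesssim1$. Conversely, $[H^{1-p}u]_{A_p}\le[H]_{A_1}^{p-1}[u]_{A_1}$ for $1\le p<\infty$.
\item[(F5)] (Kolmogorov) If $0<\gamma<1$, then $\int_F(Mf)^\gamma\le C_{n,\gamma}|F|^{1-\gamma}\|f\|_{L^1}^\gamma$.
\end{itemize}

Jensen's inequality gives $M_0\phi\le M(\phi^{1/r})^r$ for every $r>0$. Using (F2) with $r=1+1/\delta$, and (F3) with $r=2$, we get two well-known bounds (see \cite{CN} for more on $M_0$):
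\begin{align}
\int (M_0\phi)\,\omega&\lesssim\int\phi\,\omega,&& \omega\in A_\infty,\label{M0a}\\
\int (M_0\phi)\,\psi&\lesssim\int\phi\,M\psi,&& \psi\ge0.\label{M0b}
\end{align}

\section{Technical results}

We need two lemmas on weights. The first is essentially contained in \cite[Lemma 2.5]{CS} and \cite[Theorem 3.4]{RP}; the direct proof below gives a constant independent of $N$.

\begin{lemma}\label{inclusion}
Let $0<\gamma<1$ and $h\in L^1_{loc}$. For every cube $Q$ and every $F\subseteq Q$ with $|F|>0$,
\begin{equation}\label{local}
\av{(Mh)^\gamma}_F\le C_{n,\gamma}\Big(\frac{|Q|}{|F|}\inf_QMh\Big)^\gamma.
\end{equation}
Consequently, $\|w\|_{A_q^{\cR}}\le C_{n,q}\|w\|_{\widehat A_{q,N}}$ for $1\le q<\infty$ and $1\le N\le\infty$.
\end{lemma}

\begin{proof}
If a cube $P$ meets $Q$ and is not contained in $3Q$, then $Q\subseteq3P$. Hence $Mh\le M(h\chi_{3Q})+3^n\inf_QMh$ on $Q$. Since $\int_{3Q}|h|\le3^n|Q|\inf_QMh$, \eqref{local} follows from (F5).

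For the second claim we may assume that $q>1$ and $N<\infty$. Write $w=H^{1-q}u$ as in \eqref{factor}, and let $\mu=\prod_j(\inf_QMh_j)^{\theta_j}$, so that $H\ge\mu$ on $Q$. H\"older's inequality and \eqref{local} give $\av{H^{1/2}}_F\le C_n(\mu|Q|/|F|)^{1/2}$. By Jensen's inequality, $\av{H^{1-q}}_F\ge\av{H^{1/2}}_F^{2(1-q)}$. Therefore
\[
[u]_{A_1}w(F)\ge\av u_Q\,|F|\,\av{H^{1-q}}_F\ge c_{n,q}\Big(\frac{|F|}{|Q|}\Big)^q\mu^{1-q}u(Q)\ge c_{n,q}\Big(\frac{|F|}{|Q|}\Big)^qw(Q).\qedhere
\]
\end{proof}

For $F=Q$, \eqref{local} is the theorem of Coifman and Rochberg \cite{CR}: $[(Mh)^\gamma]_{A_1}\le C_{n,\gamma}$ whenever $0<Mh<\infty$ a.e.

The second lemma says that an $A_\infty$ weight can be slightly perturbed.

\begin{lemma}\label{perturb}
Let $w,W\in A_\infty$. There is $\varepsilon>0$, depending only on $n$ and $K$, such that the weights $\omega_k=w^{1+k\varepsilon}W^{-\varepsilon}$, $k=1,2$, satisfy $[\omega_k]_{A_\infty}\lesssim1$.
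\end{lemma}

\begin{proof}
By (F1), there is $\delta>0$ such that $\av{w^{1+\delta}}_Q\lesssim\av w_{0,Q}^{1+\delta}$ and $\av{W^{-\delta}}_Q\lesssim\av W_{0,Q}^{-\delta}$. Choose $\varepsilon>0$ with $\frac{1+2\varepsilon}{1+\delta}+\frac\varepsilon\delta\le1$. By H\"older's inequality,
\[
\av{\omega_k}_Q\le\av{w^{1+\delta}}_Q^{\frac{1+k\varepsilon}{1+\delta}}\av{W^{-\delta}}_Q^{\frac\varepsilon\delta}\lesssim\av{\omega_k}_{0,Q}.\qedhere
\]
\end{proof}

\section{A Sawyer-type inequality and its dual}

Throughout this section, $w\in A_q^{\cR}$ and $W\in A_\infty$. By (F1), Lemma~\ref{perturb} applies to this pair, and we keep its notation $\varepsilon,\omega_1,\omega_2$.

\begin{theorem}\label{sawyer}
Let $1\le q<\infty$. For every function $f$,
\[
\big\|(w/W)^{1/q}Mf\big\|_{L^{q,\infty}(W)}\lesssim\|f\|_{L^{q,1}(w)}.
\]
\end{theorem}

\begin{proof}
Let $F_z=\{|f|>z\}$ and $\lambda(z)=w(F_z)$. By homogeneity, we may assume that $\lambda(z)^{1/q}dz$ is a probability measure on $I=\{z>0:\lambda(z)>0\}$. We have to show that
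\[
W(\{(Mf)^qw>tW\})\lesssim 1/t,\qquad t>0.
\]
The function $h=w\int_I\chi_{F_z}\lambda(z)^{1/q-1}dz$ has integral one. The $A_q^{\cR}$ condition and Jensen's inequality give, for every cube $Q$,
\begin{equation}\label{density}
\av{|f|}_Q=\int_I\frac{|F_z\cap Q|}{|Q|}\,dz\lesssim\int_I\Big(\frac{w(F_z\cap Q)}{w(Q)\lambda(z)}\Big)^{1/q}\lambda(z)^{1/q}dz\le\Big(\frac{h(Q)}{w(Q)}\Big)^{1/q}.
\end{equation}

Let $G=M_W(h/W)$ and $G_t=\min\{G,t\}$. Note that $G_t$ is bounded away from zero on each cube. By (F1), $W(\{G>z\})\lesssim1/z$, so
\begin{equation}\label{trunc}
\int G_t^{1+\varepsilon}W=(1+\varepsilon)\int_0^tz^\varepsilon\,W(\{G>z\})\,dz\lesssim t^\varepsilon.
\end{equation}
Suppose that $G(x)\le t$ and $x\in Q$. Then $h(Q)/W(Q)\le G_t$ on all of $Q$, and \eqref{density} yields
\[
\av{|f|}_Q^q\lesssim\frac{h(Q)}{W(Q)}\cdot\frac{\av W_Q}{\av w_Q}\lesssim\av{G_tW/w}_{0,Q}.
\]
Thus $(Mf)^{q(1+\varepsilon)}\lesssim M_0\phi$ on $\{G\le t\}$, where $\phi=(G_tW/w)^{1+\varepsilon}$. Since $\omega_1=(w/W)^{1+\varepsilon}W$, Chebyshev's inequality and \eqref{M0a} give
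\begin{align*}
W(\{(Mf)^qw>tW\})&\le W(\{G>t\})+t^{-1-\varepsilon}\int_{\{G\le t\}}(Mf)^{q(1+\varepsilon)}\omega_1\\
&\lesssim t^{-1}+t^{-1-\varepsilon}\int\phi\,\omega_1 .
\end{align*}
As $\phi\,\omega_1=G_t^{1+\varepsilon}W$, \eqref{trunc} finishes the proof.
\end{proof}

We state the dual estimate in the form in which it will be used, as the existence of an $A_1$ majorant. It takes the place of \cite[Theorem 4.1]{RP}; see also \cite[Theorem 7]{PR}.

\begin{theorem}\label{dual}
Let $1<q<\infty$, and let $E$ be a set with $W(E)=1$. There is a weight $U$ with $[U]_{A_1}\lesssim1$ such that
\[
U/W\ge(w/W)^{1/q}\ \text{ a.e. on }E,\qquad U(F)\lesssim w(F)^{1/q}\ \text{ for every set }F.
\]
\end{theorem}

\begin{proof}
Let $\sigma=(w/W)^{1/q}W$. Then $\sigma=\omega_2^aW^b$, where
\[
a=\frac1{q(1+2\varepsilon)},\qquad b=\frac1{q'}+\varepsilon a .
\]
Observe that $b>1/q'$ and that $\gamma:=a+b=\frac1{q'}+\frac{1+\varepsilon}{q(1+2\varepsilon)}<1$. Define
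\[
U=M\big((\sigma\chi_E)^{1/\gamma}\big)^\gamma,\qquad G=(M_W\chi_E)^b.
\]
Then $U\ge\sigma$ a.e. on $E$. By H\"older's inequality, and because $\omega_2,W\in A_\infty$,
\[
\av{(\sigma\chi_E)^{1/\gamma}}_Q^\gamma\le\av{\omega_2}_Q^a\av{W\chi_E}_Q^b\le\av{\omega_2}_Q^a\av W_Q^b\inf_QG\lesssim\av{\sigma G}_{0,Q}
\]
for every cube $Q$. That is,
\begin{equation}\label{pointwise}
U\lesssim M_0(\sigma G).
\end{equation}
We have $G\le1$, and $W(\{G>z\})\lesssim z^{-1/b}$ by (F1). Since $bq'>1$,
\[
\|G\|_{L^{q',1}(W)}\lesssim\int_0^1z^{-1/(bq')}\,dz\lesssim1.
\]
Now \eqref{pointwise}, \eqref{M0b}, H\"older's inequality, and Theorem~\ref{sawyer} give
\[
U(F)\lesssim\int\sigma G\,M\chi_F\le\big\|(w/W)^{1/q}M\chi_F\big\|_{L^{q,\infty}(W)}\|G\|_{L^{q',1}(W)}\lesssim w(F)^{1/q}.
\]
In particular, $U$ is finite a.e., and $[U]_{A_1}\lesssim1$ by \eqref{local}.
\end{proof}

\section{One-variable change of weights}\label{s5}

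Each variable will pass from a space $L^{p,r}(v)$, with $v$ in a class $\cV$, to a space $L^{q,s}(w)$, with $w$ in a class $\cW$. There are four possibilities.

\begin{definition}\label{types}
Let $1\le p,q<\infty$. We call $(p,r,\cV;q,s,\cW)$ \emph{admissible} if it appears in a row of the following table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|cc|cc}
\text{type}&\text{exponents}&r&\cV&s&\cW\\ \hline
\text{(a)}&q\le p&1&\widehat A_{p,N+1}&q/p&\widehat A_{q,N}\\
\text{(b)}&q\ge p&1&\widehat A_{p,N}&1&\widehat A_{q,N}\\
\text{(c)}&1<q\le p&p&A_p&q&A_q\\
\text{(d)}&q\ge p&p&A_p&p&A_q
\end{array}
\]
Here $1\le N\le\infty$ and $\infty+1=\infty$. In type (a) with $q=1$ we also allow $N=0$. We write $[v]_{\cV}$ and $[w]_{\cW}$ for the constants attached to these classes in Section~\ref{s2}.
\end{definition}

In all four types, $s=r\min\{1,q/p\}$. Also, every $w\in\cW$ satisfies $\|w\|_{A_q^{\cR}}\lesssim1$, by Lemma~\ref{inclusion} or by H\"older's inequality. We can now achieve \eqref{goal}.

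\begin{proposition}\label{change}
Let $(p,r,\cV;q,s,\cW)$ be admissible, and let $m\ge1$. Suppose that $w\in\cW$, $W\in A_\infty$, $W(E)=1$, and $\|f\|_{L^{q,s}(w)}\le1$. Then there are a weight $v\in\cV$ and a set $B$ with $W(B)\le\frac1{2m}$ such that
\[
[v]_{\cV}\lesssim1,\qquad\|f\|_{L^{p,r}(v)}\lesssim1,\qquad v/W\gtrsim(w/W)^{p/q}\ \text{ a.e. on }E\setminus B.
\]
\end{proposition}

\begin{proof}
If $q=p$, take $v=w$ and $B=\varnothing$. So let $q\ne p$. We prove the result for finite $N$, with constants independent of $N$. This covers $N=\infty$ as well: if $\|w\|_{\widehat A_{q,\infty}}\le K$, then $\|w\|_{\widehat A_{q,N}}\le2K$ for some $N\le2K$, and passing back to the constant of $v$ in $\widehat A_{p,\infty}$ costs a factor of at most $N+1\le3K$.

Write $w=H^{1-q}u$ with $[u]_{A_1}\lesssim1$. In types (a) and (b), $H$ is as in \eqref{factor}, and it is absent if $q=1$. In types (c) and (d), $[H]_{A_1}\lesssim1$ by (F4). Let $F_z=\{|f|>z\}$.

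\smallskip
\emph{The case $q<p$.} We may assume that $f$ is not zero a.e. We first choose $D\ge|f|$ such that
\begin{equation}\label{major}
W(\{D^qw>tW\})\lesssim1/t,\qquad t>0.
\end{equation}
In type (a), take $D=Mf$. Since $s\le1$, Theorem~\ref{sawyer} gives \eqref{major}. In type (c), use Rubio de Francia's series
\[
D=\sum_{k\ge0}\frac{M^k|f|}{(2\|M\|)^k},
\]
where $M^k$ is the $k$th iterate of $M$ and $\|M\|\lesssim1$ is its norm on $L^q(w)$. Then $[D]_{A_1}\le2\|M\|$ and $\|D\|_{L^q(w)}\le2$, and \eqref{major} is Chebyshev's inequality. In both types, $D$ is finite a.e. and bounded away from zero on each cube.

With $\theta=\frac{q-1}{p-1}\in[0,1)$, define the weight
\[
v=D^{q-p}w=(D^{1-\theta}H^\theta)^{1-p}u.
\]
In type (a), $D^{1-\theta}H^\theta$ is a geometric mean of $N+1$ maximal functions, or of just one if $q=1$. In type (c), its $A_1$ constant is $\lesssim1$ by \eqref{convex}. Hence $[v]_{\cV}\lesssim1$.

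Since $D\ge|f|$, we have $v(F_z)\le z^{q-p}w(F_z)$, that is, $z\,v(F_z)^{1/p}\le(z\,w(F_z)^{1/q})^{q/p}$. As $s=rq/p$, it follows that $\|f\|_{L^{p,r}(v)}^r\le\frac pq\|f\|_{L^{q,s}(w)}^s\lesssim1$.

Finally, by \eqref{major} we can fix $t\lesssim1$ such that $B=\{D^qw>tW\}$ has $W(B)\le\frac1{2m}$. Outside $B$,
\[
v/W\ge(tW/w)^{1-p/q}\,(w/W)\gtrsim(w/W)^{p/q}.
\]

\smallskip
\emph{The case $q>p$.} Take $U$ from Theorem~\ref{dual} and $B=\varnothing$. With $\theta=\frac{p-1}{q-1}\in[0,1)$, define
\[
v=w^\theta U^{1-\theta}=H^{1-p}\,(u^\theta U^{1-\theta}).
\]
By \eqref{convex}, $[u^\theta U^{1-\theta}]_{A_1}\lesssim1$, so $[v]_{\cV}\lesssim1$. Note that $\theta+\frac{1-\theta}q=\frac pq$. Hence $v/W\ge(w/W)^{p/q}$ a.e. on $E$, and by H\"older's inequality,
\[
v(F_z)\le w(F_z)^\theta U(F_z)^{1-\theta}\lesssim w(F_z)^{p/q}.
\]
As $s=r$, this gives $\|f\|_{L^{p,r}(v)}\lesssim\|f\|_{L^{q,s}(w)}\le1$.
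\end{proof}

\section{Multi-variable extrapolation}

\subsection{Main result}

\begin{theorem}\label{main}
For $i=1,\dots,m$, let $(p_i,r_i,\cV_i;q_i,s_i,\cW_i)$ be admissible, and write $\frac1p=\sum_i\frac1{p_i}$ and $\frac1q=\sum_i\frac1{q_i}$. Let $\varphi:[1,\infty)^m\to[0,\infty)$ be increasing in each variable. Assume that the functions $f_1,\dots,f_m,g$ satisfy
\begin{equation}\label{hyp}
\|g\|_{L^{p,\infty}(v_1^{p/p_1}\cdots v_m^{p/p_m})}\le\varphi([v_1]_{\cV_1},\dots,[v_m]_{\cV_m})\prod_{i=1}^m\|f_i\|_{L^{p_i,r_i}(v_i)}
\end{equation}
for all $v_i\in\cV_i$. Then, for all $w_i\in\cW_i$,
\begin{equation}\label{concl}
\|g\|_{L^{q,\infty}(w_1^{q/q_1}\cdots w_m^{q/q_m})}\le\Phi([w_1]_{\cW_1},\dots,[w_m]_{\cW_m})\prod_{i=1}^m\|f_i\|_{L^{q_i,s_i}(w_i)},
\end{equation}
where $\Phi:[1,\infty)^m\to[0,\infty)$ is increasing in each variable and depends only on $\varphi$, $n$, $m$, and the exponents.
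\end{theorem}

\begin{proof}
Suppose that $[w_i]_{\cW_i}\le K$ for all $i$, and that the norms on the right of \eqref{concl} are finite. Let $W=\prod_iw_i^{q/q_i}$. By (F1) and \eqref{convex}, $[W]_{A_\infty}\lesssim1$. Fix $y>0$ and a set $E\subseteq\{|g|>y\}$ with $0<W(E)<\infty$. It is enough to bound $y\,W(E)^{1/q}$ by the right side of \eqref{concl}. Dividing every $w_i$ by $W(E)$ changes both quantities by the same factor, so we may assume that $W(E)=1$.

Take any numbers $a_i>\|f_i\|_{L^{q_i,s_i}(w_i)}$. For each $i$, apply Proposition~\ref{change} to $w_i$, $W$, $E$, and $f_i/a_i$, obtaining a weight $v_i$ and a set $B_i$. The set $E'=E\setminus\bigcup_iB_i$ has $W(E')\ge\frac12$, and the weight $V=\prod_iv_i^{p/p_i}$ satisfies
\[
(V/W)^{1/p}=\prod_i(v_i/W)^{1/p_i}\gtrsim\prod_i(w_i/W)^{1/q_i}=1\quad\text{a.e. on }E'.
\]
Hence $V(E')\gtrsim1$, and \eqref{hyp} gives
\[
y\lesssim y\,V(E')^{1/p}\le\|g\|_{L^{p,\infty}(V)}\lesssim\varphi([v_1]_{\cV_1},\dots,[v_m]_{\cV_m})\prod_ia_i .
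\]
Recall that $[v_i]_{\cV_i}\lesssim1$, and let each $a_i$ decrease to $\|f_i\|_{L^{q_i,s_i}(w_i)}$. We obtain \eqref{concl} with the constant $C\varphi(C,\dots,C)$, where $C=C(K)\geq 1$ depends only on $K$, $n$, $m$, and the exponents. A value of $C$ that works for $K$ also works for every smaller $K$, so $C(K)$ can be taken increasing. We then set $\Phi(\xi)=C\varphi(C,\dots,C)$ with $C=C(\max_i\xi_i)$.
\end{proof}

\begin{remark}
To recover \cite[Theorem 6.1]{RP} in its original notation, with $0\le\ell_{\cR}\le\ell\le\ell_{\mathfrak M}\le m$, give the index $i$ type (a) if $i\le\ell_{\cR}$, type (b) if $\ell_{\cR}<i\le\ell$, type (c) if $\ell<i\le\ell_{\mathfrak M}$, and type (d) if $i>\ell_{\mathfrak M}$. Each index of type (a) or (b) has its own $N=N_i$. The values $N_i=\infty$, and $N_i=0$ when $i\le\ell_{\cR}$ and $q_i=1$, are included in Definition~\ref{types}. The version for operators follows by taking $g=T(f_1,\dots,f_m)$. We have not tried to optimize $\Phi$.
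\end{remark}

\subsection{Extrapolation from the endpoint}

When the starting exponents equal one, the factorization of the weights plays no role. The next result therefore holds for $A_{q_i}^{\cR}$, where \cite{RP} has the subclass $\widehat A_{q_i,\infty}$.

\begin{corollary}\label{endpoint}
Let $\varphi$ be increasing in each variable, and assume that
\[
\|g\|_{L^{1/m,\infty}(v_1^{1/m}\cdots v_m^{1/m})}\le\varphi([v_1]_{A_1},\dots,[v_m]_{A_1})\prod_{i=1}^m\|f_i\|_{L^1(v_i)}
\]
for all $v_1,\dots,v_m\in A_1$. Then, for all $1\le q_i<\infty$, with $\frac1q=\sum_i\frac1{q_i}$, and all $w_i\in A_{q_i}^{\cR}$,
\[
\|g\|_{L^{q,\infty}(w_1^{q/q_1}\cdots w_m^{q/q_m})}\le\Phi\big(\|w_1\|_{A_{q_1}^{\cR}},\dots,\|w_m\|_{A_{q_m}^{\cR}}\big)\prod_{i=1}^m\|f_i\|_{L^{q_i,1}(w_i)},
\]
with $\Phi$ increasing in each variable.
\end{corollary}

\begin{proof}
Proposition~\ref{change} remains true for $(1,1,A_1;q,1,A_q^{\cR})$. Indeed, if $q=1$, then $\|w\|_{A_1^{\cR}}=[w]_{A_1}$ and we take $v=w$. If $q>1$, then the weight $v=U$ of Theorem~\ref{dual} has the three required properties. The proof of Theorem~\ref{main} now applies without change.
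\end{proof}

\end{document}
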